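\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
By work of Manin, of Salgado, Testa, and V\'arilly-Alvarado, of Gao, and of Shramov, a del Pezzo surface of degree two with a rational point is unirational in characteristic other than two, except possibly if it belongs to one of two families. We prove that over $\Q$ almost all members of both families are unirational, when ordered by a weighted height. Over general fields of characteristic other than two and three, we attach a conic to a general member of the first family and show that the surface is unirational if this conic has a rational point.
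\end{abstract}

\title[Unirationality of del Pezzo surfaces of degree two]{Unirationality of del Pezzo surfaces of degree two with a special ramification point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A variety over a field $k$ is \emph{unirational} if it is dominated by a projective space through a rational map defined over $k$. A \emph{del Pezzo surface} over $k$ is a smooth, projective, geometrically integral surface $X$ with $-K_X$ ample, and its \emph{degree} is $K_X^2$. It is an old question whether every del Pezzo surface with a rational point is unirational. In degree at least $3$ the answer is yes; see \cite[Theorems 29.4 and 30.1]{Man86}, \cite{Kol02}, and \cite[Proposition 5.19]{Pie12}.

Suppose that $X$ has degree $2$ and that the characteristic of $k$ is not $2$. Then there is a double cover $\pi\colon X\to\PP^2$ branched along a smooth quartic curve $B$. Let $P\in X(k)$ and set $Q=\pi(P)$. If $Q\notin B$, then $X$ is unirational. Yu.~Manin proved this for general $P$ \cite[Theorem 29.4]{Man86}; C.~Salgado, D.~Testa, and A.~V\'arilly-Alvarado extended it to points on at most three exceptional curves \cite[Corollary 3.3]{STVA14}; and R.~Gao treated the remaining points \cite{Gao26}. For $Q\in B$, C.~Shramov \cite[Theorem 1.3]{Shr26} proved that $X$ is unirational, except possibly in the following two cases.
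\begin{itemize}
\item[(H)] The point $Q$ is a \emph{hyperflex}, that is, its tangent line meets $B$ with multiplicity $4$ at $Q$.
\item[(I)] The point $Q$ is fixed by an involution of $B_{\overline k}$.
\end{itemize}

This paper is about these two cases. As we will see in Section~\ref{S:basic}, whenever $Q\in B$ the surface $X$ has an affine equation
\begin{equation}\label{eq:g}
y^2=g(x,t),\qquad\qquad g=x^3+\sum_{i\le 2,\ i+j\le 4}c_{ij}x^it^j .
\end{equation}
We write $X_g$ for the corresponding double cover of $\PP^2$. In case (H) we have $c_{22}=c_{13}=0$. In case (I), in characteristic zero, we may take $g$ to be even in $t$.

Give $t,x,y$ the weights $1,2,3$, so that $c_{ij}$ has weight $6-2i-j$. Only $c_{22}$ has weight zero. For $g$ with integer coefficients, we define the \emph{height} of $g$ as
$$
\max_{(i,j)\neq(2,2)}|c_{ij}|^{1/(6-2i-j)}.
$$
Among the polynomials $g\in\Z[x,t]$ as in \eqref{eq:g} for which $X_g$ is smooth over $\Q$, let $\sH$ be the set of those with $c_{22}=c_{13}=0$. For $\alpha\in\Z$, let $\sI_\alpha$ be the set of those that are even in $t$ and have $c_{22}=\alpha$. Every surface over $\Q$ in case (H) or (I) is given by a member of one of these sets. Our first main theorem is the following.

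\begin{theorem}\label{Thm:main}
Let $\sF$ be $\sH$, or $\sI_\alpha$ for some $\alpha\in\Z$. Among the $g\in\sF$ of height at most $H$, the proportion for which $X_g$ is unirational over $\Q$ tends to $1$ as $H\to\infty$.
\end{theorem}

In particular, almost all of these surfaces have a Zariski dense set of rational points. We prove Theorem~\ref{Thm:main} in Section~\ref{S:pfmain}, in a stronger form in which only three coefficients of $g$ vary and the estimate is uniform in the others.

The proof is a second moment argument. Such arguments are classical: K.~F.~Roth \cite{Rot49} used one for sums of a square, a cube, and a fourth power, and T.~Browning, P.~Le Boudec, and W.~Sawin \cite{BLS23} used one for random Fano hypersurfaces. We count only points that are close to $P$ at the real place and at all small primes. This makes the local densities at these places independent of $g$, much as in the $W$-trick of B.~Green \cite{Gre05}.

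The second main theorem concerns individual surfaces in case (H). If the characteristic is not $2$ or $3$, then such a surface has an equation
\begin{equation}\label{eq:hyper}
y^2=x^3+(p_2t^2+p_1t+p_0)x+at^4+q_2t^2+q_1t+q_0,\qquad a\neq0 .
\end{equation}

\begin{theorem}\label{Thm:conic}
Let $k$ be a field of characteristic other than $2$ and $3$, and let $X$ be a del Pezzo surface of degree $2$ over $k$ given by \eqref{eq:hyper}, with $p_1\neq0$. Set $x_0=-q_1/p_1$, and let $C\subset\PP^2$ be the conic with affine equation
$$
v^2=au^2+(p_2x_0+q_2)u+x_0^3+p_0x_0+q_0 .
$$
Then the following statements hold.
\begin{enumerate}
\item If $C$ is smooth, then there is a nonconstant morphism $C\to X$ over $k$. If moreover $C$ has a $k$-rational point, then $X$ is unirational.
\item If $C$ is singular, then $X$ is unirational.
\end{enumerate}
\end{theorem}

A rational point $(u,v)$ of $C$ gives an obvious point of $X$ when $u$ is a square, namely $(x,t,y)=(x_0,\sqrt u,v)$. The content of part (1) is that $u$ need not be a square.

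We prove Theorem~\ref{Thm:conic} in Section~\ref{S:pfmaintwo} by writing down families of curves in the ambient space whose intersection with $X$ has a distinguished rational point. This method, with $x$ quadratic and $y$ cubic in $t$, was used on related surfaces by M.~Ulas \cite{Ula07,Ula08} and by C.~Salgado and R.~van Luijk \cite{SvL14}.

These theorems do not settle the question in degree $2$ completely. We do not prove that \emph{every} surface in case (H) or (I) is unirational, even over $\Q$.

\section{Del Pezzo surfaces of degree two}\label{S:basic}

Let $k$ be a field of characteristic other than $2$. The del Pezzo surfaces of degree $2$ over $k$ are the surfaces
$$
y^2=F(x,t,w)
$$
in the weighted projective space $\PP(1,1,1,2)$ with coordinates $x,t,w,y$, where $F$ is a quartic form that defines a smooth curve $B\subset\PP^2$; see \cite[Theorem III.3.5]{Kol96}. The morphism $\pi$ forgets $y$. For $g$ as in \eqref{eq:g}, the surface $X_g$ is the one given by $F=w^4g(x/w,t/w)$.

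We will use the following two results.

\begin{theorem}\label{Thm:Gao}
Let $X$ be a del Pezzo surface of degree $2$ over a field of characteristic other than~$2$. If $X$ has a rational point with $y\neq0$, then $X$ is unirational.
\end{theorem}
\begin{proof}
See \cite[Corollary 2]{Gao26}.
\end{proof}

\begin{lemma}\label{P1Lemma}
Let $X$ be a del Pezzo surface of degree $2$ over a field $k$ of characteristic other than~$2$. If there is a nonconstant morphism $\PP^1\to X$ over $k$, then $X$ is unirational.
\end{lemma}
\begin{proof}
See \cite[Theorem 3.2]{STVA14}.
\end{proof}

The next lemma gives the equations used in the introduction.

\begin{lemma}\label{L:forms}
Let $X$ be a del Pezzo surface of degree $2$ over $k$, and let $Q\in B(k)$. Then $X\cong X_g$ for some $g$ as in \eqref{eq:g}, with $Q=(1:0:0)$. Moreover, the following statements hold.
\begin{enumerate}
\item The point $Q$ is a hyperflex if and only if $c_{22}=c_{13}=0$. If so, and if the characteristic is not $3$, then $X$ has an equation \eqref{eq:hyper}.
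\item If $k$ has characteristic zero and $Q$ is fixed by an involution of $B_{\overline k}$, then $g$ can be chosen to be even in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose coordinates in which $Q=(1:0:0)$ and the tangent line at $Q$ is $w=0$. Then $x^4$ and $x^3t$ do not occur in $F$, while $x^3w$ does. After scaling $w$, the coefficient of $x^3w$ is $1$, which gives \eqref{eq:g}.

We have $F(x,t,0)=t^2(c_{22}x^2+c_{13}xt+c_{04}t^2)$. This form is nonzero, as $B$ contains no line. Hence $Q$ is a hyperflex exactly when $c_{22}=c_{13}=0$, and then $a=c_{04}\neq0$. In that case, replacing $x$ by $x-(c_{21}t+c_{20})/3$ removes the terms with $x^2$, and a translation of $t$ then removes the term $t^3$. This proves (1).

In characteristic zero, the stabiliser of $Q$ in the automorphism group of $B_{\overline k}$ is finite and cyclic. It therefore contains at most one involution, which is then defined over $k$. Since $B\subset\PP^2$ is canonically embedded, there are coordinates over $k$ in which this involution is $(x:t:w)\mapsto(x:-t:w)$. As $t$ does not divide $F$, the form $F$ is even in $t$. The isolated fixed point $(0:1:0)$ is not on $B$, since it would be a singular point of $B$. So $Q$ lies on the line $t=0$, and after a linear change of $x$ and $w$ we have $Q=(1:0:0)$. The partial derivatives of $F$ with respect to $x$ and $t$ vanish at $Q$, so the tangent line is $w=0$. Scaling $w$ as before proves (2).
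\end{proof}

Over $\Q$, we can make $c_{22}$ an integer by scaling $t$. Scaling $t,x,y$ according to their weights then multiplies each $c_{ij}$ by $n^{6-2i-j}$, for any positive integer $n$ that we choose. Thus the sets $\sH$ and $\sI_\alpha$ do account for all surfaces over $\Q$ in cases (H) and (I).

\section{Proof of the first main theorem}\label{S:pfmain}

We will deduce Theorem~\ref{Thm:main} from the following proposition.

\begin{proposition}\label{P:squares}
For all $\alpha\in\Z$ and $\varepsilon>0$ there is an $H_0$ such that the following holds for $H\ge H_0$. Set $c_{22}=\alpha$, and fix integer values, with $|c_{ij}|\le H^{6-2i-j}$, for all other coefficients of $g$ except $c_{10}$, $c_{02}$, and $c_{00}$. Then for a proportion at least $1-\varepsilon$ of the integer triples $(c_{10},c_{02},c_{00})$ with
\begin{equation}\label{eq:box}
|c_{10}|\le H^4,\qquad |c_{02}|\le H^4,\qquad |c_{00}|\le H^6,
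\end{equation}
there are $x,t\in\Q$ for which $g(x,t)$ is a nonzero square.
\end{proposition}

Fix $\alpha$ and an integer $K\ge2$, and set
$$
M=2\prod_{p\le K}p,\qquad\qquad \beta=M^5/2,
$$
where $p$ runs over primes. In this section $H$ is large, and implied constants depend only on $\alpha$ and $K$. For a positive integer $m$, we write $\tau(m)$ for its number of divisors and $m^*$ for its largest divisor coprime to $M$. We will use the bound $\tau(m)\ll m^{1/3}$.

Define
$$
\varphi(\eta)=\eta+\tfrac M2\eta^2,\qquad\text{so that}\qquad 1+2M\varphi(\eta)=(1+M\eta)^2 .
$$
We have $\varphi(\eta)-\varphi(\eta')=(\eta-\eta')\bigl(1+\frac M2(\eta+\eta')\bigr)$, and every prime factor of $M$ divides $M/2$. Hence $\varphi$ permutes $\Z/p^e\Z$ for all $p\mid M$ and $e\ge1$.

For $n\in\Z$, set
$$
\theta(n)=\begin{cases}\varphi'(\eta)=1+M\eta&\text{if $n=\varphi(\eta)$ for an integer $\eta\ge0$,}\\ 0&\text{otherwise.}\end{cases}
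$$
For integers $m\ge1$ and $\delta$, set
$$
\rho(m,\delta)=\frac1m\,\#\bigl\{(\eta,\eta')\in(\Z/m\Z)^2:\ \varphi(\eta)-\varphi(\eta')\equiv\delta \bmod m\bigr\}.
$$

\begin{lemma}\label{L:rho}
The following statements hold.
\begin{enumerate}
\item We have $\rho(m,\delta)=\rho(m^*,\delta)\le\tau(m^*)$.
\item If $d\mid m$, then the mean of $\rho(m,\delta')$ over the classes $\delta'\bmod m$ with $\delta'\equiv\delta\bmod d$ equals $\rho(d,\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\rho$ is multiplicative in $m$. It equals $1$ on powers of primes dividing $M$, since $\varphi$ is a permutation modulo such powers. Modulo the odd number $m^*$, the substitution $A=\eta-\eta'$, $A'=1+\frac M2(\eta+\eta')$ is invertible. The congruence $AA'\equiv\delta\bmod m^*$ has at most $\sum_{A\bmod m^*}\gcd(A,m^*)\le m^*\tau(m^*)$ solutions. This proves (1).

The number of pairs modulo $m$ with $\varphi(\eta)-\varphi(\eta')\equiv\delta\bmod d$ is $(m/d)^2\,d\,\rho(d,\delta)$. Dividing by $m$ and by the number $m/d$ of classes $\delta'$ gives (2).
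\end{proof}

\begin{lemma}\label{L:pairs}
Let $b,b',c,c'$ be integers, and set $m=|c-c'|$ and
$$
n=b+cu+\beta q,\qquad\qquad n'=b'+c'u+\beta q .
$$
Suppose that $0<m\ll H^{21/10}$, and that $H^6\le n,n'\ll H^{63/10}$ for all real $u,q$ with $|u|\le H^4$ and $|q|\le H^6$. Then the mean of $\theta(n)\theta(n')$ over the integers $u,q$ in this range equals
$$
\rho(m,b-b')\bigl(1+O(H^{-1/2})\bigr).
$$
\end{lemma}
\begin{proof}
Write $\rho=\rho(m,b-b')$. The map $(u,q)\mapsto(n,n')$ sends $\Z^2$ bijectively onto a coset $\Lambda$ of a lattice of index $\beta m$ in $\Z^2$. It sends the given real rectangle onto a parallelogram $\Pi$ of area $4\beta mH^{10}$.

Call $(\eta,\eta')\in\Z^2$ \emph{admissible} if $(\varphi(\eta),\varphi(\eta'))\in\Lambda$. This is a congruence condition modulo $\beta m$, which we can test one prime at a time. For $p\mid M$ the map $\varphi$ is a permutation modulo powers of $p$, so the proportion of pairs that satisfy the condition at $p$ is the inverse of the $p$-part of $\beta m$. For $p\nmid M$ the number $\beta$ is a unit, and the condition at $p$ says that $\varphi(\eta)-\varphi(\eta')\equiv b-b'$ modulo the $p$-part of $m$. The proportion of admissible pairs modulo $\beta m$ is therefore $\rho/(\beta m)$.

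Let $\Omega\subset\R_{\ge0}^2$ be the inverse image of $\Pi$ under $(\varphi,\varphi)$. The sum of $\theta(n)\theta(n')$ over $u$ and $q$ is the sum of $\varphi'(\eta)\varphi'(\eta')$ over the admissible pairs in $\Omega$. The integral of $\varphi'(\eta)\varphi'(\eta')$ over $\Omega$ is the area of $\Pi$. On $\Omega$ we have $H^3\ll\eta,\eta'\ll H^{63/20}$.

Tile the plane by half-open squares of side $\beta m$. On each square that meets $\Omega$, the function $\varphi'(\eta)\varphi'(\eta')$ is $O(H^{63/10})$, and it is constant up to a factor $1+O(m/H^3)=1+O(H^{-9/10})$. The boundary of $\Omega$ consists of four arcs along which both coordinates are monotone, so it meets $O(H^{63/20}/m)$ squares. The integral of the function over these squares is $O(mH^{189/20})$. It follows that the sum equals
$$
\frac{\rho}{\beta m}\Bigl(4\beta mH^{10}\bigl(1+O(H^{-9/10})\bigr)+O(mH^{189/20})\Bigr)=4H^{10}\rho\,\bigl(1+O(H^{-1/2})\bigr).
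$$
There are $4H^{10}(1+O(H^{-4}))$ pairs $(u,q)$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:squares}]
We write $\E$ for the mean over the integer triples in the box \eqref{eq:box}. Set $L=96M^2\max(|\alpha|,1)$. Let $T$ run over the powers of $2$ with $H\le T\le H^{21/20}$. Their number $J$ tends to infinity with $H$. For each $T$, set
$$
\sA_T=\bigl\{(z,t)\in\Z^2:\ LT^2<z\le2LT^2,\quad z\equiv1\bmod 2M,\quad T<t\le2T\bigr\}.
$$
Here $t$ takes $T$ values and $z$ takes $LT^2/(2M)\ge T^2$ values. For $s=(z,t)\in\sA_T$, set
$$
n_s=\frac{M^6g(z/M^2,t)-1}{2M}.
$$
This is an integer, because $M^6g(z/M^2,t)\equiv z^3\equiv1\bmod 2M$. If $\theta(n_s)\neq0$, then $M^6g(z/M^2,t)=(1+M\eta)^2$ for some $\eta\ge0$, so $g(z/M^2,t)$ is a nonzero square. It therefore suffices to bound from below the proportion of triples for which
$$
r=\sum_Tr_T,\qquad\text{with}\qquad r_T=\frac1{\#\sA_T}\sum_{s\in\sA_T}\theta(n_s),
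$$
is nonzero.

Each of the twelve terms $c_{ij}M^{6-2i}z^it^j$ of $M^6g(z/M^2,t)$ has absolute value at most
$$
\max(|\alpha|,1)\,(4M^2T^2)^{3-i}z^i\le z^3/24 .
$$
Hence $T^6\le n_s\ll T^6$, and this holds for all real triples in the box \eqref{eq:box}. In terms of the three varying coefficients we have
\begin{equation}\label{eq:ns}
n_s=b_s+\tfrac12M^3z\,c_{10}+\beta t^2c_{02}+\beta c_{00},
\end{equation}
where the integer $b_s$ does not depend on them.

We begin with the first moment. Fix $s$, $c_{10}$, and $c_{02}$. As $c_{00}$ varies, $n_s$ runs through a residue class modulo $\beta$ in an interval $[\varphi(\eta_1),\varphi(\eta_2)]$ of length $2\beta H^6$. Since $\varphi$ permutes $\Z/\beta\Z$, the sum of $\theta(n_s)$ over $c_{00}$ is the sum of $\varphi'(\eta)$ over one residue class modulo $\beta$ in $[\eta_1,\eta_2]$. This sum equals $2H^6+O(T^3)$. We conclude that
\begin{equation}\label{eq:first}
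\E\,\theta(n_s)=1+O(H^{-2}),\qquad\qquad \E\,r=J\bigl(1+O(H^{-2})\bigr).
\end{equation}

For the second moment, take $s=(z,t)\in\sA_T$ and $s'=(z',t')\in\sA_{T'}$. Suppose first that $z\neq z'$ and $t\neq t'$; this is automatic if $T\neq T'$. Fix $c_{02}$ and apply Lemma~\ref{L:pairs} with $(u,q)=(c_{10},c_{00})$. By \eqref{eq:ns} we have $m=\frac12M^3|z-z'|$ and $b-b'=b_s-b_{s'}+\beta(t^2-t'^2)c_{02}$. As a function of $c_{02}$, the number $\rho(m,b-b')$ is nonnegative and has period $m\ll H^{21/10}$, while $c_{02}$ ranges over an interval of length $2H^4$. By Lemma~\ref{L:rho}(2), its mean over a period is $\rho(d,b_s-b_{s'})$ with $d=\gcd(m,\beta(t^2-t'^2))$. Lemma~\ref{L:rho}(1) now gives
\begin{equation}\label{eq:pair}
\E\,\theta(n_s)\theta(n_{s'})\le\tau\bigl(\gcd(z-z',t^2-t'^2)^*\bigr)\bigl(1+O(H^{-1/2})\bigr).
\end{equation}

We fix $s'$, sum the divisor function in \eqref{eq:pair} over the $s\in\sA_T$ with $z\neq z'$ and $t\neq t'$, and divide by $\#\sA_T$. To do so, we consider the possible common divisors $e$ of $z-z'$ and $t^2-t'^2$ that are coprime to $M$. The divisor $e=1$ contributes at most $1$. Every other $e$ is odd and larger than $K$.

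Suppose $e\le H$. The proportion of $z$ with $z\equiv z'\bmod e$ is then at most $2/e$. A residue class modulo an odd prime power $p^f$ has at most $2p^{f/2}$ square roots, so a class modulo $e$ has at most $\tau(e)e^{1/2}$. The proportion of $t$ with $t^2\equiv t'^2\bmod e$ is therefore at most $2\tau(e)e^{-1/2}$. These divisors together contribute at most
$$
\sigma(K)=4\sum_{e>K}\tau(e)e^{-3/2}.
$$
Now suppose $e>H$. For each $t\neq t'$ there are at most $\tau(|t^2-t'^2|)\ll H^{7/10}$ such $e$, and for each of them the proportion of $z$ with $z\equiv z'\bmod e$ is at most $2/H$. These divisors contribute $O(H^{-3/10})$.

The pairs with $z\neq z'$ and $t\neq t'$ thus contribute at most $1+\sigma(K)+O(H^{-3/10})$ to $\E\,r_Tr_{T'}$.

The remaining pairs occur only for $T=T'$. If exactly one of the equalities $t=t'$ and $z=z'$ holds, we apply Lemma~\ref{L:pairs} with $u=c_{10}$ or $u=c_{02}$, respectively. It gives $\E\,\theta(n_s)\theta(n_{s'})\ll H^{7/10}$. Such pairs form a proportion $O(1/H)$ of all pairs. If $s=s'$, then $\theta(n_s)\ll T^3$ and \eqref{eq:first} give $\E\,\theta(n_s)^2\ll T^3$. Such pairs form a proportion at most $T^{-3}$. So the remaining pairs contribute $O(1)$ to $\E\,r_T^2$, and altogether
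$$
\E\,r^2\le J^2\bigl(1+\sigma(K)+O(H^{-3/10})\bigr)+O(J).
$$

By the Cauchy--Schwarz inequality and \eqref{eq:first}, the proportion of triples with $r\neq0$ is at least
$$
\frac{(\E\,r)^2}{\E\,r^2}\ge\frac{1}{1+\sigma(K)}-O\bigl(H^{-3/10}+J^{-1}\bigr).
$$
The number $\sigma(K)$ is the tail of a convergent series. We finish by choosing $K$ with $\sigma(K)<\varepsilon/2$ and then taking $H_0$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Let $\sF'$ be defined like $\sF$, but without the condition that $X_g$ be smooth. The members of $\sF'$ of height at most $H$ are the integer points of a box whose sides all tend to infinity with $H$. The coefficients $c_{10}$, $c_{02}$, and $c_{00}$ are among its free coordinates, and $c_{22}=\alpha$ is fixed, with $\alpha=0$ in the case of $\sH$. By Proposition~\ref{P:squares}, the proportion of these $g$ for which $X_g$ has a rational point with $y\neq0$ tends to $1$.

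The set $\sF'$ contains the polynomials $x^3+\alpha x^2t^2+t^4+c$ with $c\in\Z$. The corresponding quartic curve is smooth at $(1:0:0)$, and it meets the line $w=0$ transversally at any other point of intersection. Its affine part is smooth for all but finitely many $c$. Hence the discriminant of the quartic does not vanish identically on $\sF'$, and the proportion of the box that lies in $\sF$ also tends to $1$. The result now follows from Theorem~\ref{Thm:Gao}.
\end{proof}

\section{Proof of the second main theorem}\label{S:pfmaintwo}

The part of the right-hand side of \eqref{eq:hyper} that is odd in $t$ equals $(p_1x+q_1)t$, so it vanishes on the line $x=x_0$. After replacing $x$ by $x+x_0$, the surface $X$ is given by $y^2=g(x,t)$ with
\begin{equation}\label{eq:shifted}
g=x^3+bx^2+(p_2t^2+p_1t+e)x+at^4+ct^2+d,
\end{equation}
where $b=3x_0$, $e=3x_0^2+p_0$, $c=p_2x_0+q_2$, and $d=x_0^3+p_0x_0+q_0$. The conic $C$ is given by $v^2=au^2+cu+d$. It is smooth if and only if $D=c^2-4ad$ is nonzero.

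\begin{proof}[Proof of Theorem \ref{Thm:conic}]
Suppose first that $D\neq0$. In the function field $k(C)=k(u,v)$, set
$$
s=\frac{p_1}{2v},\qquad r_1=\frac{2au+c}{2v},\qquad r_2=\frac{s^2(p_2u+e)}{2v},\qquad r=r_1+r_2 .
$$
Consider the following polynomials in $t$ over $k(C)$:
\begin{equation}\label{eq:curve}
h=t^2-u,\qquad x=s^2h,\qquad y=v+(s^3t+r)h .
\end{equation}
Substituting $t^2=h+u$ and using $p_1s^2=2vs^3$, we find
\begin{align*}
g(x,t)&=v^2+2v(s^3t+r)h+(a+p_2s^2+bs^4)h^2+s^6h^3,\\
y^2&=v^2+2v(s^3t+r)h+(2s^3rt+r^2+s^6u)h^2+s^6h^3 .
\end{align*}
Therefore
$$
y^2-g(x,t)=h^2\,(2s^3rt-N),\qquad\text{with}\qquad N=a+p_2s^2+bs^4-s^6u-r^2 .
$$

We expand $r$ and $N$ at one of the two geometric points of $C$ at infinity. There $u$ and $v$ have simple poles, so $s$ is a local parameter. From $(2au+c)^2=4av^2+D$ we get
$$
r_1^2=a+\frac{D}{p_1^2}s^2 .
$$
We also have
$$
2r_1r_2=s^2\,\frac{(2au+c)(p_2u+e)}{2v^2}=p_2s^2+O(s^3),\qquad r_2^2=O(s^4),\qquad s^6u=O(s^5).
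$$
It follows that $r$ is a unit at this point and that $N=-Ds^2/p_1^2+O(s^3)$. Hence $t_0=N/(2s^3r)$ is a well-defined element of $k(C)$, and it has a simple pole at this point.

Substituting $t=t_0$ in \eqref{eq:curve} gives a point of $X$ over $k(C)$ whose $t$-coordinate is not constant. This is a nonconstant morphism $C\to X$. If $C$ has a rational point, then $C\cong\PP^1$, and $X$ is unirational by Lemma~\ref{P1Lemma}. This proves (1).

Suppose now that $D=0$. Set $\kappa=p_2/(2a)$, $b'=b-a\kappa^2$, and $e'=e-\kappa c$. Then \eqref{eq:shifted} becomes
\begin{equation}\label{eq:norm}
g=ah^2+x(x^2+b'x+p_1t+e'),\qquad\text{with}\qquad h=t^2+\kappa x+\frac c{2a}.
\end{equation}
Let $m$ and $n$ be indeterminates, and define elements of $k[m,n]$ by
$$
\lambda=-\frac{2amn}{p_1},\qquad \mu=\lambda^2+\kappa-m,\qquad \nu=\frac{b'+am^2}2,\qquad \xi=\frac{\nu^2-a^2m^2\mu^2-an^2-e'}{p_1}.
$$
Consider the following polynomials in a further variable $z$:
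\begin{align*}
x&=z^2-a\mu^2,& y&=z(x+\nu)+a\mu(mz+n),\\
t&=\lambda z+\xi,& U&=\mu(x+\nu)+z(mz+n).
\end{align*}
Here $y+U\sqrt a$ is the product of $z+\mu\sqrt a$ and $(x+\nu)+(mz+n)\sqrt a$. Taking norms, we obtain
$$
y^2-aU^2=x\bigl((x+\nu)^2-a(mz+n)^2\bigr)=x(x^2+b'x+p_1t+e').
$$
By \eqref{eq:norm}, this means that $y^2-g(x,t)=a(U-h)(U+h)$.

The coefficient of $z^2$ in $U-h$ is $\mu+m-\lambda^2-\kappa=0$. So $U-h=A_1z+A_0$, with
$$
A_1=n\Bigl(1+\frac{4am\xi}{p_1}\Bigr),\qquad\qquad A_0=\mu(\nu-a\mu^2)+a\kappa\mu^2-\xi^2-\frac c{2a}.
$$
For $n=0$, the polynomial $\xi\in k[m]$ has leading term $-3a^2m^4/(4p_1)$, which is nonzero because the characteristic is not $3$. Hence $A_1\neq0$, and $A_0(m,0)$ has degree $8$. The root $z_0=-A_0/A_1\in k(m,n)$ therefore has a pole along $n=0$, and so does $x(z_0)$.

We have found a point of $X$ over $k(m,n)$ whose $x$-coordinate is not constant. For a large enough integer $\ell$, the substitution $n=m^\ell$ is injective on polynomials of the degrees that occur in its coordinates. This substitution yields a nonconstant morphism $\PP^1\to X$, so $X$ is unirational by Lemma~\ref{P1Lemma}. This proves (2).
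\end{proof}

\begin{remark}
For $\gamma\in k^*$, the quadratic twist of $X$ with left-hand side $\gamma y^2$ has an equation \eqref{eq:hyper} in which the $p_i$ are multiplied by $\gamma^2$, and $a$ and the $q_i$ by $\gamma^3$. Its conic is isomorphic to $\gamma v^2=au^2+cu+d$. If $D$ is a square in $k$, then this conic has a rational point for every $\gamma$, so all quadratic twists of $X$ are unirational. This does not require the line $x=x_0$ to meet $B$ in a rational point.

For example, let $a,d\in\Q$ be such that
$$
y^2=x^3+tx+at^4+d
$$
is a del Pezzo surface. It is unirational over $\Q$ whenever $v^2=au^2+d$ has a rational solution. If $-ad$ is a square, then all its quadratic twists are unirational as well.
\end{remark}

\end{document}
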